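\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.0cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}[propo]{Lemma}
\newtheorem{teorema}[propo]{Theorem}
\newtheorem{cor}[propo]{Corollary}
\newtheorem{fact}[propo]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{remark}[propo]{Remark}

\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathscr{L}}
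\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hahn}{\F_q(\!(t^{\Q})\!)}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}: \emph{#2}}

\title[IMAGINARIES IN TAME VALUED FIELDS]{\Large\rm IMAGINARIES IN TAME VALUED FIELDS WITHOUT KAPLANSKY'S HYPOTHESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the imaginaries of the Hahn field $\Hahn$, and of every tame valued field with finite residue field and divisible value group. Each imaginary is interdefinable with a finite set of branches, that is, of algebraic parametrizations taken up to a change of parameters. We also show that sorts of a new kind are unavoidable. A tame field of positive characteristic weakly eliminates imaginaries down to sorts defined without field quantifiers if and only if it is Kaplansky. Hence the Ax--Kochen--Ershov principle for imaginaries, in the form known in equi-characteristic zero, fails for every other tame field of positive characteristic, even after naming a model and enriching the leading term structure. The obstruction is an explicit Artin--Schreier cover of the set of pairs of balls.
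\end{abstract}
\maketitle

\section{Introduction}

Once the definable sets of a valued field are understood, one wants to describe their quotients. This has been achieved in several settings:
\begin{itemize}
\item for algebraically closed valued fields, by Haskell, Hrushovski and Macpherson, who introduced the \emph{geometric sorts}, cf.~\cite{HHM},
\item for real closed valued fields by Mellor, and for $p$-adic fields by Hrushovski, Martin and Rideau, cf.~\cite{Mel,HMR},
\item for separably closed valued fields of finite imperfection degree, by Hils, Kamensky and Rideau, cf.~\cite{HKR},
\item for large classes of henselian fields of equi-characteristic $0$, by Hils and Rideau-Kikuchi, by Vicar\'ia, and by Rideau-Kikuchi and Vicar\'ia, cf.~\cite{HR,Vic,RV}. Here one adds codes for definable modules, imaginaries of the value group, and linearly twisted imaginaries of the residue field. The result is an Ax--Kochen--Ershov principle for imaginaries.
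\end{itemize}
All these sorts have one feature in common. Whether two tuples represent the same element can be read off from the leading terms of finitely many polynomials in their entries. We call such sorts \emph{quantifier-free}, see Definition~\ref{qfsort}.

In positive characteristic, field quantifiers can be eliminated under Kaplansky's hypothesis, by the work of Kuhlmann \cite{Kuh94}, of Halevi and Hasson \cite{HH}, and of Soto Moreno \cite{SM} for imperfect fields. The usual Ax--Kochen--Ershov principles hold in the larger class of tame fields \cite{Kuh16}. The basic tame field that is not Kaplansky is $\Hahn$, whose definable sets were recently described by Anscombe and Boissonneau \cite{AB}. We determine its imaginaries, and we show that without Kaplansky's hypothesis the known sorts never suffice.

\begin{teorema}[cf.~Theorem~\ref{fail} and Corollary~\ref{iff}]\label{A}
Let $K$ be a non-trivially valued tame field of characteristic $p>0$, with arbitrary extra structure on $\RV$. The following statements are equivalent.
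\begin{enumerate}[label={\arabic*.}]
\item $K$ is Kaplansky.
\item Over some set of parameters, the theory of $K$ weakly eliminates imaginaries down to quantifier-free sorts.
\end{enumerate}
\end{teorema}

The new imaginaries are easy to write down in $K=\Hahn$. Let $\wp(x)=x^p-x$, and let $\psi:K\to K/\wp(K)\cong\F_p$ be the projection, which is the trace of the coefficient of $t^0$. Two tuples $(a,b,g,z)$ and $(a',b',g',z')$ in $K^2\times K^\times\times\F_p$ are identified when
\[
v(g')=v(g),\qquad a'-a\in g\m,\qquad b'-b\in g^{-1}\m,\qquad z'-z=\psi\big((a'-a)b\big).
\]
The quotient is a $p$-fold cover of a set of pairs of balls, modelled on the Heisenberg group.

To state the classification, let $E_{s,r}(K)$ be the henselization of $K(T_1,\dots,T_r)$, valued so that $s$ of the variables have successively infinite values and the others have successively infinitesimal values. A \emph{branch} is a tuple $\varphi$ from $E_{s,r}(K)$ of transcendence degree $r$ over $K$, taken up to valued $K$-automorphisms of $E_{s,r}(K)$.

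\begin{teorema}[cf.~Proposition~\ref{interp} and Theorem~\ref{elim}]\label{B}
Let $K$ be a non-trivially valued tame field, of equal or mixed characteristic, with finite residue field and divisible value group. Then the branches of bounded degree form interpretable sets, and the theory of $K$ weakly eliminates imaginaries down to them. Every imaginary is interdefinable with a finite set of branches.
\end{teorema}

A branch over $K$ is determined up to finitely many possibilities by the branch it induces over the algebraic closure, which is a quantifier-free datum (Proposition~\ref{finite}). Theorem~\ref{A} shows that, in characteristic $p$, this finite ambiguity cannot be removed. We do not classify the imaginaries of other tame fields, and our methods do not apply to $\F_q(\!(t)\!)$.

Several ideas come from earlier work. The proof of Theorem~\ref{A} amalgamates two models in two different ways, following the link between finite covers and failures of unique amalgamation found by Hrushovski \cite{Hru12}. The proof of Theorem~\ref{B} starts by finding a canonical quantifier-free type in a definable set, as in \cite{Hru14,Joh,HR,RV}. Describing the completions of that type by Frobenius elements goes back to Ax \cite{Ax}; it is possible here because relatively algebraically closed subfields are elementary, which is also the starting point of \cite{AB}.

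The paper is organized as follows. Section~2 collects the valuation theory and the model theory that we need. Section~3 proves the Non-Splitting Lemma, which says that a certain Artin--Schreier root is missing from a compositum of two algebraically closed fields. Section~4 deduces Theorem~\ref{A}. Section~5 proves Theorem~\ref{B}.

\section{Preliminaries}

All valued fields are non-trivially valued and have residue characteristic $p>0$.

\subsection{Valuation Theory}

We write $vF$ and $Fv$ for the value group and the residue field of $F$, and $\m$ for the maximal ideal. The leading term map is $\rv:F\to\RV(F)=F^\times/(1+\m)\cup\{0\}$, and $\RV(F)$ carries its multiplication and its partial addition. We fix an extension of $v$ to the algebraic closure $F^a$, and $F^h$ denotes the henselization.

Let $D(F)$ be the group of valued automorphisms of $F^a$ over $F$, which is the absolute Galois group of $F^h$. The ramification group $P(F)$ is the subgroup acting trivially on $\RV(F^a)$, and $F^r$ is its fixed field in the separable closure. The field $F$ is \emph{tame} if it is henselian and perfect and $P(F)=1$. A tame field is defectless, its value group is $p$-divisible and its residue field is perfect. It is \emph{Kaplansky} if moreover $Fv$ has no finite extension of degree divisible by $p$.

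\begin{fact}[Cf.~{\cite{KPR}, \cite[Section 2.3]{Kuh16}, \cite[I.3.4]{Ser}}]\label{ram}
Let $F$ be a valued field.
\begin{enumerate}[label={\arabic*.}]
\item $P(F)$ is a pro-$p$ group, and every automorphism of $\RV(F^a)$ over $\RV(F)$ is induced by $D(F)$.
\item $D(F)/P(F)$ has $p$-cohomological dimension at most $1$. Thus homomorphisms from this group lift along surjections of profinite groups with pro-$p$ kernel. In particular, $P(F)$ has a complement in $D(F)$.
\item The fixed field in $F^a$ of any such complement is tame. Its leading term structure consists of the elements of $\RV(F^a)$ that have a $p^n$-th power in $\RV(F)$ for some $n$.
\end{enumerate}
\end{fact}

A family is \emph{standard} over $F$ if it consists of elements whose values are rationally independent over $vF$, together with units whose residues are algebraically independent over $Fv$. A value is \emph{infinitesimal over} an ordered group if its absolute value is below every positive element of the divisible hull of that group.

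\begin{fact}[Cf.~{\cite[Theorems 1.8, 1.9 and 7.1, Lemma 3.7, Section 2.3]{Kuh16}}]\label{kuh}
\leavevmode
\begin{enumerate}[label={\arabic*.}]
\item If $K$ is defectless and $T$ is a finite standard family over $K$, then $K(T)$, $K(T)^h$ and $K(T)^r$ are defectless.
\item Let $K$ be defectless, and let $F|K$ be a function field with a standard transcendence basis, with $vF/vK$ torsion-free and $Fv|Kv$ separable. Then there is a standard transcendence basis $T$ with $vF=vK(T)$ and $Fv|K(T)v$ separable. For every such $T$, the extension $F^h|K(T)^h$ is unramified.
\item If $K$ is relatively algebraically closed in a tame field $L$ and $Lv|Kv$ is algebraic, then $K$ is tame, $Kv=Lv$ and $vL/vK$ is torsion-free.
\item Let $L|K$ be an immediate extension of tame fields. Then $L$ embeds over $K$ into every $|L|^+$-saturated tame extension of $K$.
\end{enumerate}
\end{fact}

We need two statements on the behavior of Galois groups under base change.

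\begin{lema}\label{pure}
Let $E\subseteq E'$ be henselian fields with the same residue field. Suppose that $E$ is defectless and $vE'/vE$ is torsion-free. Then $E$ is relatively algebraically closed in $E'$, and the restriction $D(E')\to D(E)$ is onto.
\end{lema}
\begin{proof}
A finite extension of $E$ inside $E'$ is immediate and defectless, hence trivial.
\end{proof}

\begin{lema}\label{wild}
Let $C\subseteq C'$ be algebraically closed valued fields. Let $T$ be a family that is standard over $C$, and that becomes standard over $C'$ after its members are multiplied by suitable elements of $C'$. Then the restriction $P(C'(T))\to P(C(T))$ is onto.
\end{lema}
\begin{proof}
Let $T_0\subseteq T$ be finite, and put $A=C(T_0)^r$ and $A'=C'(T)^r$. By compactness, it suffices to show that every finite separable extension $N|A$ is linearly disjoint from $A'$ over $A$.

By Fact~\ref{kuh}.1, $N$ has a valuation basis $\beta_1,\dots,\beta_m$ over $A$. Choose compatible $p$-power roots of the members of $T_0$, and let $B$ be the field they generate over $A$. It has divisible value group and algebraically closed residue field, so there are $\beta_i'\in B$ with $\rv(\beta'_i)=\rv(\beta_i)$.

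The monomials in $T_0$ with exponents in $\Z[1/p]\cap[0,1)$ form a valuation basis of $B$ over $A$. They remain valuation independent over $A'$. Indeed, after the rescaling, the values of the members of $T$ that are not units are independent modulo $p$ in $vA'$, and the residues of the other members are $p$-independent in $A'v$. So the graded rings of $B$ and $A'$ are linearly disjoint over that of $A$. It follows that the $\beta'_i$, and with them the $\beta_i$, are valuation independent over $A'$.
\end{proof}

\subsection{Model Theory}

Let $\LL$ be the language with a sort for the field, a sort for $\RV$ and the map $\rv$, expanded by arbitrary symbols on $\RV$. This allows for an angular component, and for extra structure on the residue field and the value group. The next lemma is the version for $\RV$ of Kuhlmann's relative embedding property, and it is proved in the same way.

\begin{lema}\label{lift}
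Let $L$ and $K^*$ be tame extensions of a tame field $K$. Suppose that $vL/vK$ is torsion-free and that $K^*$ is $|L|^+$-saturated. Then every embedding $\theta:\RV(L)\to\RV(K^*)$ over $\RV(K)$ is induced by an embedding $L\to K^*$ over $K$.
\end{lema}
\begin{proof}
Let $L_0$ be the relative algebraic closure in $L$ of the field generated over $K$ by a maximal standard family. By Fact~\ref{kuh}.3, $L_0$ is tame and $L|L_0$ is immediate. By Fact~\ref{kuh}.4 and saturation, it suffices to treat a finitely generated subextension $F$ of $L_0|K$.

Take $T$ as in Fact~\ref{kuh}.2, and send its members to lifts of their images under $\theta\circ\rv$. This embeds $K(T)^h$ and induces $\theta$ on $\RV(K(T))$. By Hensel's Lemma, the embedding extends to $F^h$ so as to induce $\theta$ on $Fv$. Finally, $\RV(F)$ is generated by $\RV(K(T))$ and $Fv$.
\end{proof}

\begin{cor}\label{mc}
If $K\subseteq L$ are tame $\LL$-structures and $\RV(K)\preceq\RV(L)$, then $K\preceq L$. Moreover, every definable subset of $\RV(K)^n$ is definable in the structure $\RV(K)$.
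\end{cor}
\begin{proof}
By Lemma~\ref{lift}, $L$ embeds over $K$ into some $K^*\succeq K$ so that $\RV(L)\preceq\RV(K^*)$. Iterating this gives two interlaced elementary chains, whence $K\preceq L$. In particular, the lift of an elementary embedding of $\RV(L)$ over $\RV(K)$ is elementary. So tuples from $\RV$ that have the same type in $\RV$ over $\RV(K)$ have the same type over $K$, and the second claim follows by compactness.
\end{proof}

Algebraic and definable closures include imaginaries. A theory \emph{weakly eliminates imaginaries} down to a collection of sorts if for every imaginary $e$ there is a tuple $c$ from these sorts with $c\in\acl(e)$ and $e\in\dcl(c)$.

\begin{defin}\label{qfsort}
A \emph{quantifier-free sort} over $M$ is a quotient $Y/{\sim}$. Here $Y$ is an arbitrary $M$-definable set of field tuples, and the equivalence relation $\sim$ is given on $Y\times Y$ by an $\LL(M)$-formula without field quantifiers.
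\end{defin}

\begin{remark}\label{classical}
Finite products of quantifier-free sorts are quantifier-free. In a tame field, the field itself, all imaginary sorts of $\RV$, the geometric sorts of \cite{HHM}, and the module sorts and linear sorts of \cite{RV} are quantifier-free. Indeed, an element of one of the last three kinds is represented by an invertible matrix $b$ and a tuple $r$ from $\RV$. The tuple $r$ specifies fractional ideals $I_i$, and an imaginary of $R/\m R$ in the coordinates $b$, where $R=\bigoplus_i I_ib_i$. Equivalence of $(b,r)$ and $(b',r')$ depends only on $r$, $r'$ and the leading terms of the entries of $b^{-1}b'$ and $b'^{-1}b$. By Corollary~\ref{mc}, it is expressed by a formula of $\RV$.
\end{remark}

\section{The Non-Splitting Lemma}

Suppose that a generic point $(a,b)$ is moved to $(a+h,b+h')$, with $hh'\in\m$. Then an Artin--Schreier root of $hb+ah'$ lies in the henselized compositum of the algebraic closures of the two points, because $hb+ah'=(a+h)(b+h')-ab-hh'$. The following lemma says that this fails for the term $hb$ alone.

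\begin{teorema}[Non-Splitting Lemma]\label{ns}
Let $C$ be an algebraically closed valued field of characteristic $p$. In an algebraically closed extension of $C$, let $a,b$ have negative values that are rationally independent over $vC$, and put $F=C(a,b)$. Let $v(h)>0>v(h')$ be rationally independent and infinitesimal over $vF$, and put $F'=C(a+h,b+h')$. Then $hb\notin\wp\big((F^aF'^a)^h\big)$.
\end{teorema}

\begin{proof}
Suppose otherwise, and let $\wp(\xi)=hb$. Then there is a polynomial $Q\in C[X_1,X_2,Y]$ such that
\begin{equation}\label{split}
\xi\in N\cdot F^a(h,h')^h,\qquad\text{where $N$ is the splitting field of $Q(a+h,b+h',Y)$ over $F'$.}
\end{equation}
Put $\Delta=vF^a$. The hypotheses prescribe the cuts of $v(h)$ and of $v(h')$ over $\Delta$, but not the sign of $v(hh')$. We first show that this sign is irrelevant.

\step{1}{Statement \eqref{split} holds, with the same $Q$, for all $a,b,h,h'$ that satisfy the hypotheses and have the same values $v(a)$ and $v(b)$.}
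Put $F_1=C(a+h,b)$, so that $vF_1^a=\Delta$. This field is contained in $F^a(h)$ and in $F_1(h')$. We have $\xi\in F^a(h)^a$ and $N\subseteq F_1(h')^a$. We claim that the restriction map
\[
D\big(F^a(h,h')\big)\longrightarrow D\big(F^a(h)\big)\times_{D(F_1)}D\big(F_1(h')\big)
\]
is onto. Since $v(h')\notin vF^a(h)^a$, every element of $D(F^a(h))$ extends to a valued automorphism fixing $h'$. So the map is onto the first factor. It remains to see that $D(F^a(h)^a(h'))\to D(F_1^a(h'))$ is onto, and this follows from Fact~\ref{kuh}.1 and Lemma~\ref{pure}.

Hence \eqref{split} is equivalent to the following condition: if $\sigma\in D(F^a(h))$ agrees on $F_1^a$ with an element of $D(F_1(h'))$ that fixes $N$, then $\sigma\xi=\xi$. This condition only involves the two valued fields $F^a(h)$ and $F_1(h')$, with their distinguished elements and their common subfield $F_1$. These are determined up to isomorphism by $v(a)$, $v(b)$ and the two cuts.

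\step{2}{A contradiction.}
Let $v(\delta)<0$ be infinitesimal over $\Delta$, and put $C'=F(\delta)^a$. We now choose new elements $h$ and $h'$. Let $v(h)>0$ be infinitesimal over $vC'$. Let $v(h')$ be infinitesimal over $\Delta$ and smaller than $nv(\delta)$ for all $n\geq1$. Let $N$ be defined from $(a+h,b+h')$ as in \eqref{split}.

For every $i\geq1$, the elements $a,\ b+\delta^i,\ h,\ h'-\delta^i$ satisfy the hypotheses, and the displaced point is always $(a+h,b+h')$. By Step~1, all the elements $h(b+\delta^i)$ acquire Artin--Schreier roots in the single finite extension $N\cdot C'(h,h')^h$ of $C'(h,h')^h$. Therefore they represent only finitely many classes modulo $\wp(C'(h,h')^h)$.

On the other hand, for $i<j$ the difference $h(\delta^j-\delta^i)$ has value $v(h)+jv(\delta)$. This value is negative, and it is not divisible by $p$ in $vC'\oplus\Z v(h)\oplus\Z v(h')$. So the classes are pairwise distinct, which is absurd.
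\end{proof}

\section{The Ax--Kochen--Ershov Principle for Imaginaries}

\begin{teorema}\label{fail}
Let $M$ be a tame $\LL$-structure of characteristic $p$ that is not Kaplansky. Then there is an imaginary $e$ in an elementary extension of $M$ with the following property: no element $c$ of a quantifier-free sort over $M$ satisfies both $c\in\acl(Me)$ and $e\in\dcl(Mc)$.
\end{teorema}

We will build two models that contain $e$, and embed their compositum in two ways. The two embeddings preserve all leading terms, but only one of them identifies the two copies of $e$.

\begin{proof}
\leavevmode

\step{1}{The imaginary.}
Choose a finite Galois extension of $Mv$ whose group has a subgroup of order $p$. Let $\bar\theta$ be the sum of the conjugates of a normal basis element under this subgroup. Then $Mv(\bar\theta)$ has a cyclic extension of degree $p$, and the conjugates of $\bar\theta$ over $Mv$ are linearly independent. Let $\theta$ be a lift of $\bar\theta$ that generates the corresponding unramified extension of $M$, and let $\theta=\theta_1,\dots,\theta_n$ be its conjugates. Every non-trivial $\F_p$-linear combination of the $\theta_j$ is a unit.

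For a tame extension $L$ of $M$ with $Lv|Mv$ regular, put
\[
\mathbf H(L)=L(\theta)/\wp(L(\theta)),\qquad \psi:L\to\mathbf H(L),\quad x\mapsto[\theta x].
\]
Artin--Schreier extensions of a tame field are unramified. So $\mathbf H(L)$ is canonically the group $Lv(\bar\theta)/\wp(Lv(\bar\theta))$, and it is non-trivial. The map $\psi$ is additive and vanishes on $\m$. In elementary extensions of $M$, both $\mathbf H$ and $\psi$ are interpretable over $M$. For $g,g'\neq0$ and $z,z'\in\mathbf H$, declare $(a,b,g,z)$ and $(a',b',g',z')$ equivalent if
\[
v(g')=v(g),\qquad a'-a\in g\m,\qquad b'-b\in g^{-1}\m,\qquad z'-z=\psi\big((a'-a)b\big).
\]
This is an equivalence relation, since $(a'-a)(b'-b)\in\m$. We write $[a,b,g,z]$ for the class.

As $vM$ is $p$-divisible, we can realize positive infinitesimal values over any given subgroup in elementary extensions. Choose $K\succeq M$ and $a,b,g\in K$ as follows. The values $v(a)$ and $v(b)$ are negative and rationally independent over $vM$, and $v(g)>0$ is infinitesimal over the value group of $F=M(a,b)$. We will show that $e=[a,b,g,0]$ is as required.

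\step{2}{A displaced copy of $K$.}
Let $T$ be a maximal standard family in $K$ over $F$, with $g\in T$. In some $K'\succeq K$, choose elements $h$, $h'$ and $u=(u_t)_{t\in T}$ such that
\begin{itemize}
\item $v(h/g)$ and $v(h'g)$ are positive, rationally independent and infinitesimal over $vK$,
\item the values $v(u_t)$ are positive, rationally independent and infinitesimal over $vK(h,h')$.
\end{itemize}
Put $a'=a+h$, $b'=b+h'$, $t'=t(1+u_t)$ and $T'=(t')_{t\in T}$. The primed elements have the same leading terms as the unprimed ones. Define
\[
\Phi=K(h,h',u),\qquad F'=M(a',b'),\qquad \Psi=F'(T')\subseteq\Phi.
\]
Let $S$ be a complement of $P(\Phi)$ in $D(\Phi)$, and let $\Omega$ be its fixed field. By Fact~\ref{ram}.3, $\Omega$ is tame, $\Omega v=Kv$, the group $v\Omega/vK$ is torsion-free, and $\RV(\Omega)\subseteq\RV(K')$.

Let $K_2=\Omega\cap\Psi^a$. By Fact~\ref{kuh}.3, $K_2$ is tame, with residue field $Kv$ and value group $(\Q\otimes vK)\cap v\Omega=vK$. Hence $\RV(K_2)=\RV(K)$, and we regard $K_2$ as an $\LL$-structure through this equality.

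\step{3}{Moving the Artin--Schreier roots.}
Choose $\xi_j$ with $\wp(\xi_j)=\theta_jhb$. Let $\Pi$ be the subgroup of $P(\Phi)$ that fixes $\Psi^a$ pointwise. It is closed and normal in $D(\Phi)$. It also fixes $K^a$, since $K$ is tame. We claim that
\[
\pi:\Pi\to\F_p^n,\qquad\sigma\mapsto(\sigma\xi_j-\xi_j)_j
\]
is onto.

Let $\theta'$ be a non-trivial $\F_p$-combination of the $\theta_j$. Apply Theorem~\ref{ns} with $C=M^a$, and with $\theta'a$ and $\theta'h$ in place of $a$ and $h$. It shows that the elements $\theta_jhb$ are $\F_p$-independent modulo $\wp((F^aF'^a)^h)$. The residue field of $F^a(h,h')$ is algebraically closed, so $D(F^a(h,h'))/P(F^a(h,h'))$ has order prime to $p$. Therefore any vector of $\F_p^n$ has the form $(\sigma\xi_j-\xi_j)_j$ for some $\sigma\in P(F^a(h,h'))$ that fixes $F'^a$.

By Lemma~\ref{wild}, $\sigma$ extends to an element of $P(K^a(h,h'))$. Put $C_1=K(h,h')^a$, and extend $\sigma$ to $C_1(u)$ by fixing $u$. It then acts trivially on $\RV(C_1(u))$. By Fact~\ref{ram}.1, it extends further to an element $\sigma\in P(\Phi)$. Its restriction to $\Psi^a$ lies in $P(F'^a(T'))$.

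It remains to cancel this restriction without changing $\sigma$ on $C_1$. Let $w$ be the coarsening of $v$ on $\Phi^a$ by the convex subgroup spanned over $\Q$ by the $v(u_t)$. On $C_1$ and on $\Psi^a$, the valuations $w$ and $v$ agree. The elements $t'/t=1+u_t$ are $w$-units whose residues are algebraically independent over $C_1w$. So Lemma~\ref{wild} applies to $w$, with the fields $F'^a\subseteq C_1$ and the family $T'$. It gives an automorphism $\tau$ of $\Phi^a$ that fixes $C_1(u)$, lies in the ramification group of $w$, and agrees with $\sigma$ on $\Psi^a$. For $y\neq0$ we have $w(\tau(y)/y-1)>0$, hence $v(\tau(y)/y-1)>0$. Thus $\tau\in P(\Phi)$. Now $\tau^{-1}\sigma$ lies in $\Pi$ and acts on the $\xi_j\in C_1$ as $\sigma$ does. This proves the claim.

\step{4}{A second tame extension.}
The group $S$ permutes the $\theta_j$ transitively, and $\pi$ is equivariant for the resulting permutation action on $\F_p^n$. Let $S_1\subseteq S$ be the stabilizer of $\theta$. Choose a non-zero element of $\mathbf H(K)=\mathbf H(\Omega)$, and let $\chi:S_1\to\F_p$ be its Artin--Schreier character. By Shapiro's Lemma, there is a cocycle $\kappa:S\to\F_p^n$ whose first coordinate restricts to $\chi$ on $S_1$.

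By Step~3, the map $\Pi\rtimes S\to\F_p^n\rtimes S$ is onto, and its kernel is pro-$p$. By Fact~\ref{ram}.2, $\kappa$ lifts to a cocycle $\tilde\kappa:S\to\Pi$. Then $S'=\{\tilde\kappa(\sigma)\sigma:\sigma\in S\}$ is another complement of $P(\Phi)$. Let $\Omega'$ be its fixed field. It is tame, and $\RV(\Omega')=\RV(\Omega)$. Since $S'$ and $S$ induce the same automorphisms of $\Psi^a$, both $\Omega$ and $\Omega'$ contain $\Phi$ and $K_2$.

Let $z,z'\in\mathbf H(K)$ be the values of $\psi(hb)$ computed in $\Omega$ and in $\Omega'$. For $\sig\in S_1$ we have
\[
\tilde\kappa(\sigma)\sigma\xi_1-\xi_1=(\sigma\xi_1-\xi_1)+\chi(\sigma).
\]
So the characters of $z'$ and $z$ differ by $\chi$, and $z'\neq z$.

\step{5}{Conclusion.}
Let $K^*\succeq K'$ be sufficiently saturated. By Lemma~\ref{lift}, there are embeddings $f:\Omega\to K^*$ and $f':\Omega'\to K^*$ over $K$ that both induce the inclusion $\RV(\Omega)\subseteq\RV(K')$. By Corollary~\ref{mc}, their restrictions to $K_2$ are elementary. Consider the imaginary $e_2=[a',b',g',z]$ of $K_2$, where $g'\in T'$ corresponds to $g$, and $z$ is viewed in $\mathbf H(K_2)=\mathbf H(K)$. Both embeddings send $h$ into $g\m$ and $h'$ into $g^{-1}\m$. Moreover $\psi(f(h)b)=z$ and $\psi(f'(h)b)=z'$. Hence
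\[
f(e_2)=e\qquad\text{and}\qquad f'(e_2)\neq e.
\]

Suppose that $c$ lies in a quantifier-free sort over $M$, that $c\in\acl(Me)$, and that $e=\gamma(c)$ for an $M$-definable function $\gamma$. The elementary submodels $K$ and $f(K_2)$ both contain $M$ and $e$, so both contain $c$. Write $c=f(c_2)$, so that $\gamma(c_2)=e_2$. Let $y$ be a representative of $c$ in $K$, and let $y_2$ be a representative of $c_2$ in $K_2$.

The embeddings $f$ and $f'$ induce the same map on the leading terms of the compositum $KK_2\subseteq\Omega\cap\Omega'$. So $(y,f(y_2))$ and $(y,f'(y_2))$ satisfy the same $\LL(M)$-formulas without field quantifiers. It follows that $f'(c_2)=c$. But then $f'(e_2)=\gamma(c)=e$, a contradiction.
\end{proof}

\begin{cor}\label{iff}
A tame $\LL$-structure of characteristic $p$ is Kaplansky if and only if, over some set of parameters, its theory weakly eliminates imaginaries down to quantifier-free sorts.
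\end{cor}
\begin{proof}
Tame Kaplansky fields eliminate field quantifiers relative to $\RV$, by \cite[Theorem 2.6]{Kuh94}; see also \cite{HH}, and \cite[Appendix A]{Rid} for enrichments. So all their imaginary sorts are quantifier-free. Conversely, weak elimination persists when parameters are added, so we may apply Theorem~\ref{fail} to a model that contains the parameters.
\end{proof}

By Remark~\ref{classical}, we obtain the following.

\begin{cor}
A tame field of characteristic $p$ that is not Kaplansky, such as $\Hahn$, does not weakly eliminate imaginaries down to the geometric sorts, the module sorts, the linear sorts and the imaginaries of $\RV$. This remains true after adding an angular component and naming a model.
\end{cor}

\section{Elimination of Imaginaries}

In this chapter we work with pure valued fields. Fix a power $q$ of $p$, and let $\mathcal C$ be the class of tame fields with residue field $\F_q$ and divisible value group. By \cite[Theorem 1.4]{Kuh16}, every extension within $\mathcal C$ is elementary. So every formula is equivalent to an existential one. If $K\subseteq L$ belong to $\mathcal C$, then by Fact~\ref{kuh}.3 so does every intermediate field that is relatively algebraically closed in $L$. The absolute Galois group of a member of $\mathcal C$ is $\widehat\Z$, generated by the lift $\Fr$ of $x\mapsto x^q$. By Corollary~\ref{mc}, the value group is stably embedded and o-minimal, since $\RV$ is definably the product of $\F_q^\times$ and the value group.

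\subsection{Branches}

\begin{defin}
Let $0\leq s\leq r$. For a valued field $K$, let $E(K)=E_{s,r}(K)$ be the henselization of $K(T_1,\dots,T_r)$, where the value group is the lexicographic product $\Z^s\times vK\times\Z^{r-s}$ and the $v(T_i)$ are the positive generators of the copies of $\Z$. A \emph{parametrization} over $K$ is a finite tuple $\varphi$ from $E(K)$ such that $E(K)$ is algebraic over $K(\varphi)$. A \emph{branch} over $K$ is an orbit of parametrizations under the group $\Aut(E(K)|K)$ of valued automorphisms.
\end{defin}

Any tuple from $E(K)$ can be written as $R(T,\eta)$. Here $R$ is a tuple of polynomials over $K(T)$, and $\eta$ is the root in $\m$ of a polynomial $H$ over the valuation ring of $K(T)$ with $vH(0)>0=vH'(0)$. A parametrization is therefore specified by finitely many elements of $K$: the coefficients of $R$, of $H$, and of polynomials witnessing that each $T_i$ is algebraic over $K(\varphi)$.

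The type of $T$ over $K^a$ is definable in the theory of algebraically closed valued fields. By quantifier elimination in that theory, any quantifier-free statement about elements so presented is a quantifier-free condition on their coefficients. In particular, if we bound all degrees, the admissible coefficient tuples form a quantifier-free definable set $W$. We write $\varphi_w$ for the parametrization given by $w\in W$.

\begin{propo}\label{interp}
The relation ``$\varphi_w$ and $\varphi_{w'}$ define the same branch over $K$'' is definable on $W$, uniformly for $K\in\mathcal C$. The same holds uniformly for algebraically closed $K$.
\end{propo}
\begin{proof}
An automorphism of $E(K)$ over $K$ is determined by the image $T'$ of $T$. By Fact~\ref{kuh}.2, a tuple $T'$ occurs in this way exactly when $v(T_i)\mapsto v(T_i')$ defines an automorphism of the ordered group $vE(K)$ over $vK$. If we fix the degrees of $T'$ and the integer coordinates of the $v(T'_i)$, we get a definable condition. So the relation is a countable union of definable relations. To see that a finite subunion suffices, we check that the relation is preserved by ultraproducts.

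Let $g_i\in\Aut(E(K_i)|K_i)$ send $\varphi_{w_i}$ to $\varphi_{w'_i}$. Let $K^*$, $E^*$, $g$, $w$ and $w'$ be the ultraproducts of the $K_i$, $E(K_i)$, $g_i$, $w_i$ and $w_i'$. Then $E(K^*)\subseteq E^*$, and $g(\varphi_w)=\varphi_{w'}$. The field $E(K^*)$ is defectless by Fact~\ref{kuh}.1. It has the same residue field as $E^*$, and its value group is pure in $vE^*$. By Lemma~\ref{pure}, it is relatively algebraically closed in $E^*$. So it is the relative algebraic closure of $K^*(\varphi_w)$, and also that of $K^*(\varphi_{w'})$. Hence $g$ restricts to an automorphism of $E(K^*)$.
\end{proof}

The quotients of the sets $W$ by these relations are the \emph{branch sorts}.

\begin{propo}\label{finite}
For $K\in\mathcal C$, the map that sends a branch over $K$ to the induced branch over $K^a$ has finite fibers. Thus every branch sort is a finite-to-one cover of a quantifier-free sort.
\end{propo}
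\begin{proof}
Let $\Fr$ act on $E(K^a)=E(K)K^a$, with fixed field $E(K)$. Let $\varphi$ be a parametrization over $K$. Its stabilizer $A$ in $\Aut(E(K^a)|K^a)$ is finite, because $E(K^a)$ is finite over $K^a(\varphi)^h$. If $g\in\Aut(E(K^a)|K^a)$ and $g\varphi$ is again defined over $K$, then $g^{-1}\Fr g\Fr^{-1}\in A$. If $g_1$ and $g_2$ give the same element of $A$, then $g_2g_1^{-1}$ commutes with $\Fr$. It therefore restricts to an automorphism of $E(K)$ that sends $g_1\varphi$ to $g_2\varphi$. So the fiber has at most $|A|$ elements. Equality of branches over $K^a$ is quantifier-free, by Proposition~\ref{interp} and quantifier elimination.
\end{proof}

\subsection{Frobenius Elements}

From now on, $\MM\in\mathcal C$ is a monster model, with value group $\Gamma$. Let $\mathfrak p(x)$ be a complete quantifier-free type over $\MM$ that is realized in some elementary extension. It determines a valued function field $F=\MM(x)$ with residue field $\F_q$. Let $I(F)\subseteq D(F)$ be the inertia group, and let $D^1(F)$ be the coset of those elements that induce the $q$-th power map on $F^av$.

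For $\sigma\in D^1(F)$, let $L_\sigma$ be the fixed field of $\sigma$ in $F^a$. It is henselian and perfect, its residue field is $\F_q$, and all its finite extensions are unramified. Hence $L_\sigma\in\mathcal C$, $vL_\sigma=vF^a$ and $\MM\preceq L_\sigma$.

\begin{lema}\label{frob}
\leavevmode
\begin{enumerate}[label={\arabic*.}]
\item Let $K^*\succeq\MM$, and let $j:F^a\to K^{*a}$ be a valued embedding over $\MM$ with $j(x)\in K^*$. Then $\sigma=j^{-1}\Fr j$ lies in $D^1(F)$, and $j$ restricts to an elementary embedding $L_\sigma\to K^*$.
\item If a formula with parameters in $L_\sigma$ holds in $L_\sigma$, then it holds in $L_{\sigma'}$ for all $\sigma'$ in a neighborhood of $\sigma$ in $D^1(F)$.
\end{enumerate}
\end{lema}
\begin{proof}
Statement 1 holds because extensions within $\mathcal C$ are elementary. For statement 2, we may assume that the formula is existential. The parameters and the witnesses are finitely many elements of $F^a$, and they are fixed by all $\sigma'$ close to $\sigma$.
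\end{proof}

We call $\mathfrak p$ \emph{monomial} if $vF^a$ is isomorphic over $\Gamma$ to a lexicographic product $\Q^s\times\Gamma\times\Q^{r-s}$, where $r$ is the transcendence degree of $F|\MM$.

\begin{propo}\label{dense}
Let $X\subseteq\MM^n$ be non-empty and definable over an imaginary $e$. Then there is a monomial type that is consistent with $X$ and has finite orbit under $\Aut(\MM/e)$.
\end{propo}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\mathfrak p_0(x_0)$ be such a type for the projection of $X$ to the first $n-1$ coordinates. Let $G$ be its stabilizer in $\Aut(\MM/e)$, and put $F_0=\MM(x_0)$ and $\Delta=vF_0^a$. Let $\mathcal S$ be the set of quantifier-free types in one variable $y$ over $F_0$ that are consistent with $\mathfrak p_0(x_0)$ and $(x_0,y)\in X$. This set is compact and $G$-invariant. By Lemma~\ref{frob}.1, there are $\sigma\in D^1(F_0)$ and $c\in L_\sigma$ with $(x_0,c)\in X$. We will descend from the whole line towards $c$.

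For each $\sigma\in D^1(F_0)$, consider
\[
R_\sigma=\{v(y-c):y\in L_\sigma,\ (x_0,y)\in X\}\subseteq\Delta\cup\{\infty\}.
\]
This set is definable in $L_\sigma$, because $v(y-c)=v(H(y))/\deg H$, where $H$ is the minimal polynomial of $c$ over $L_\sigma$. So it is a finite union of points and intervals. By Lemma~\ref{frob}.2, it is locally constant in $\sigma$. Hence only finitely many endpoints $\rho_1<\dots<\rho_l$ occur in $\Delta$. They cut $\Delta$ into open intervals $J_0,\dots,J_l$. Call $J_i$ \emph{full} if it is contained in some $R_\sigma$. Suppose that $J_i$ is not full. Then, by Lemma~\ref{frob}.1, no type in $\mathcal S$ has an extension to $F_0^a$ in which $v(y-c)$ lies strictly between the endpoints of $J_i$. Let $m$ be the least index for which $J_m$ is full, or $m=l$ if there is none.

By a \emph{discoid} we mean the union of the $D(F_0)$-conjugates of a ball over $F_0^a$. Two discoids are nested or disjoint, and $G$ acts on the set of discoids. Let $B_0$ be the whole line. For $i\geq1$, let $B_i$ and $\bar B_i$ be the discoids given by $v(y-c)>\rho_i$ and $v(y-c)\geq\rho_i$. Let $\mathcal S_i$ be the set of types in $\mathcal S$ that lie in $B_i$. It contains the type of $c$.

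We claim that $\mathcal S_i$ has finite $G$-orbit for $i\leq m$. This is clear for $\mathcal S_0=\mathcal S$. Let $i<m$. Since $J_i$ is not full, $\mathcal S_i$ lies in $\bar B_{i+1}$. No type in $\mathcal S$ yields a transcendental residue, so each type in $\mathcal S_i$ lies in one of the maximal open sub-discoids of $\bar B_{i+1}$. By compactness, only finitely many of these meet $\mathcal S_i$, and $B_{i+1}$ is one of them. If it is the only one, then $\mathcal S_{i+1}=\mathcal S_i$. Otherwise, $\bar B_{i+1}$ is the smallest discoid that contains $\mathcal S_i$, and so the stabilizer of $\mathcal S_i$ permutes these finitely many sub-discoids. In both cases the claim passes to $i+1$.

If no interval is full, then $\mathcal S_m$ consists of the type of $c$ alone, and we take this type. If $J_m$ is full, we take the type in which $v(y-c)$ lies immediately above $\rho_m$, or below all of $\Delta$ when $m=0$. It belongs to $\mathcal S_m$. It is determined by $\mathcal S_m$, being the generic type of the smallest discoid that contains $\mathcal S_m$, or of the whole line if there is no such discoid. In either case we have found a type in $\mathcal S$ with finite $G$-orbit. Either $y$ is algebraic over $F_0$, or it adds one value that is infinitesimal or infinite over $\Delta$. So the resulting type of $(x_0,y)$ is monomial.
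\end{proof}

\subsection{Coding by Branches}

\begin{teorema}\label{elim}
For every imaginary $e$ of $\MM$, there is a branch $\mathfrak b$ with $\mathfrak b\in\acl(e)$ and $e\in\dcl(\mathfrak b)$. Consequently, $e$ is interdefinable with a finite set of branches.
\end{teorema}
\begin{proof}
Let $X\subseteq\MM^n$ be the equivalence class that $e$ represents. Its distinct conjugates are pairwise disjoint, also in elementary extensions. Let $\mathfrak p(x)$ be given by Proposition~\ref{dense}, and put $F=\MM(x)$.

\step{1}{A finite set of extensions of $F^h$.}
Define
\[
\Sigma=\{\sigma\in D^1(F):x\in X(L_\sigma)\},\qquad U=\{u\in I(F):\Sigma u=\Sigma\}.
\]
By Lemma~\ref{frob}, $\Sigma$ is non-empty, open and closed. It is also stable under conjugation by $D(F)$. Hence $U$ is an open subgroup of $I(F)$, and it is normal in $D(F)$. For $\sigma\in\Sigma$, let $E_\sigma$ be the fixed field, in the separable closure of $F$, of the closed subgroup generated by $\sigma$ and $U$. This subgroup has finite index in $D(F)$, and it meets $D^1(F)$ in the coset $\sigma U$. So $E_\sigma|F^h$ is finite, $E_\sigma$ has residue field $\F_q$, and there are only finitely many fields $E_\sigma$.

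Each of them has the following property:
\begin{equation}\label{inX}
\text{every valued $\MM$-embedding of $E_\sigma$ into an elementary extension of $\MM$ sends $x$ into $X$.}
\end{equation}
Indeed, extend such an embedding to a map $j$ as in Lemma~\ref{frob}.1. Then $j^{-1}\Fr j$ fixes $E_\sigma$, so it lies in $\sigma U\subseteq\Sigma$. Such embeddings exist, since $E_\sigma\subseteq L_\sigma$.

\step{2}{These extensions are branches.}
The group $vE_\sigma$ is finitely generated over the divisible group $\Gamma$, and its divisible hull is $\Q^s\times\Gamma\times\Q^{r-s}$. So it is isomorphic over $\Gamma$ to $\Z^s\times\Gamma\times\Z^{r-s}$. Choose $T_1,\dots,T_r\in E_\sigma$ whose values are the positive generators. By Fact~\ref{kuh}.2, $E_\sigma$ is unramified over $\MM(T)^h$. The residue fields agree, so $E_\sigma=\MM(T)^h\cong E_{s,r}(\MM)$. The image $\varphi$ of $x$ under this isomorphism is a parametrization, and its branch $\mathfrak b_\sigma$ does not depend on the isomorphism chosen.

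\step{3}{The branch $\mathfrak b_\sigma$ is algebraic over $e$.}
An automorphism of $\MM$ that fixes $e$ and $\mathfrak p$ extends to a valued automorphism of $F^a$ that fixes $x$. Conjugation by this extension preserves $D^1(F)$, $\Sigma$ and $U$. So the automorphism permutes the finitely many branches $\mathfrak b_\sigma$. Since $\mathfrak p$ has finite orbit under $\Aut(\MM/e)$, so does $\mathfrak b_\sigma$.

\step{4}{The branch $\mathfrak b_\sigma$ defines $e$.}
Let $\tau\in\Aut(\MM)$ fix $\mathfrak b_\sigma$. Letting $\tau$ act on $E=E_{s,r}(\MM)$ by fixing $T$, we have $\tau\varphi=g\varphi$ for some $g\in\Aut(E|\MM)$. Let $\iota$ be a valued $\MM$-embedding of $E$ into an elementary extension of $\MM$. By \eqref{inX} applied to $\iota\circ g$, the point $\iota(\tau\varphi)$ lies in $X$. By the image of \eqref{inX} under $\tau$, it also lies in $\tau X$. Therefore $\tau X=X$, that is, $\tau e=e$.

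Finally, the orbit of $\mathfrak b_\sigma$ under $\Aut(\MM/e)$ is a finite set of branches that is interdefinable with $e$.
\end{proof}

\begin{remark}
For $\Hahn$, Theorem~\ref{elim} and Proposition~\ref{finite} show that the branch sorts are finite covers of quantifier-free sorts and account for all imaginaries. Theorem~\ref{fail} shows that the covers cannot be dispensed with. We do not know whether the Heisenberg covers of Section~4, together with their analogues in more variables, already suffice.
\end{remark}

\end{document}
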